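# A short proof of the Fournier–Jourdain theorem on the Keller–Segel particle system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Jourdain proved that, for sensitivity $\chi<2\pi$, the empirical path measures of the Keller–Segel particle system are tight and that their limit points solve the nonlinear Keller–Segel SDE. We derive this from one sharp inequality: in the sense of Laplace transforms, two of the $N$ particles are no closer than in the two-particle system started from a collision. Its proof is one application of Itô's formula to a Gaussian. The argument covers $\chi<4\pi$ and every solution of the particle system, with no moment or exchangeability assumption.

## 1. Introduction

### Statement

Let $K(z)=-z/(2\pi|z|^2)$ on $\mathbb R^2$, with $K(0)=0$. Give $\mathcal C=C([0,\infty),\mathbb R^2)$ the topology of locally uniform convergence, and give spaces of probability measures the weak topology. For $Q\in\mathcal P(\mathcal C)$, let $Q_t$ be its marginal at time $t$.

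The particle system is
$$
X^i_t=X^i_0+\sqrt2\,B^i_t+\frac\chi N\sum_{k=1}^N\int_0^tK(X^i_s-X^k_s)\,ds,\qquad i=1,\dots,N. \tag{PS}
$$
A solution is a continuous process, adapted to a filtration $(\mathcal F_t)$ in which $(B^1,\dots,B^N)$ is a $2N$-dimensional Brownian motion, for which the integrals converge absolutely a.s. and (PS) holds. Its empirical measure is $\mu^N=N^{-1}\sum_i\delta_{X^i}\in\mathcal P(\mathcal C)$.

The nonlinear SDE is
$$
X_t=X_0+\sqrt2\,B_t+\chi\int_0^t(K*f_s)(X_s)\,ds,\qquad f_s=\operatorname{Law}(X_s). \tag{NL}
$$
Again $X$ is continuous and adapted to a filtration in which $B$ is a Brownian motion. As in [FJ], a solution must also satisfy
$$
\int_0^T\!\!\iint|x-y|^{-1}f_s(dx)f_s(dy)\,ds<\infty\quad\text{for all }T>0, \tag{1}
$$
where $|0|^{-1}=\infty$. A flow $(f_t)$ is a weak solution of the Keller–Segel equation if it satisfies (1) and, for all $\varphi\in C_b^2(\mathbb R^2)$ and $t\ge0$,
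$$
\int\varphi\,df_t=\int\varphi\,df_0+\int_0^t\!\!\int\big(\Delta\varphi+\chi(K*f_s)\cdot\nabla\varphi\big)\,df_s\,ds. \tag{2}
$$

**Theorem 1.** *Let $0<\chi<4\pi$ and $f_0\in\mathcal P(\mathbb R^2)$. For each $N\ge2$ take any solution of* (PS), *and assume that $\mu^N_0\to f_0$ in probability.*

(i) *The sequence $(\mu^N)$ is tight in $\mathcal P(\mathcal C)$.*

(ii) *Every limit point in law $\mu$ is a.s. the law of a solution of* (NL) *with initial law $f_0$.*

(iii) *Along a subsequence, $(\mu^N_t)_{t\ge0}$ converges in law in $C([0,\infty),\mathcal P(\mathbb R^2))$ to a flow that is a.s. a weak solution of the Keller–Segel equation starting from $f_0$.*

**Proposition 2.** *For $0<\chi<4\pi$, $N\ge2$ and any initial law,* (PS) *has a solution. It can be chosen exchangeable if the initial law is exchangeable.*

The main theorem of Fournier and Jourdain [FJ, Theorem 6] is a special case of Theorem 1. There, $\chi<2\pi$, $f_0$ has a finite first moment, the initial positions are i.i.d. with law $f_0$, and the solution is a limit of regularised systems.

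### Previous results

Fournier and Jourdain use a computation related to Osada's work on vortices [O]. They first propagate a moment. They then apply Itô's formula to a smoothing of $|X^1-X^2|^\alpha$ in a regularised system, and control the three-particle term by Hölder's inequality and exchangeability. Finally they remove both regularisations and pass to the limit in a martingale problem.

Fournier and Tardy [FT] sharpened this computation for the PDE, using a bounded modification of $|x|^\gamma$ and a geometric inequality for triangles. Tardy [T1] transferred it to particles. He obtained time-integrated bounds on $\mathbb E|X^1_t-X^2_t|^{-p}$ for $p<2-\chi/(4\pi)$, and subsequential convergence of the time marginals for $\chi\le8\pi$. He suggests that convergence on path space might be obtainable for $\chi<4\pi$.

Cattiaux [C] proved convergence on path space for $\chi<4\pi$, under entropy and second-moment assumptions. Bresch, Jabin and Wang [BJW] obtained quantitative results for the marginals, on the torus and with regular data. For fixed $N$, a far more general existence and uniqueness theory is developed in [T2].

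### What is new

The new ingredient is Lemma 3, which bounds the average over pairs of $\mathbb Ee^{-\lambda|X^i_t-X^j_t|^2}$ by
$$
(1+8\lambda t)^{-(1-\chi/(8\pi))}.
$$
This bound holds at each time and does not depend on $N$ or on the initial law.

The idea of testing the Keller–Segel PDE against a backward Gaussian and symmetrising, which leads to the first inequality in (4) below, comes from Wei's monotonicity formula [W]. Here the Gaussian is centred on one of the particles. This gives the range of exponents of [FT, T1] from a two-point identity.

We keep the classical scheme of estimate, tightness and identification, but several steps disappear.

- The test function is bounded, so no moment has to be propagated.
- It is smooth, so Itô's formula applies directly to the singular system. The proof of Theorem 1 needs no regularised particle system and no smoothing or cutting off of a singular test function.
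- The generator inequality is pointwise and has no error term. It needs neither Hölder's inequality, nor exchangeability, nor the triangle lemma of [FT].
- The limiting Brownian motion is identified by its characteristic function, so no martingale problem is needed.

Sections 2 and 3 contain the whole proof of Theorem 1. Beyond basic measure theory, they use only Itô's formula and the standard tightness criteria. Section 4 proves Proposition 2. Section 5 is a by-product: combined with a uniqueness theorem for the PDE, the same computation gives convergence of the whole sequence.

## 2. The Gaussian estimate

Throughout, $0<\chi<4\pi$ and
$$
a=1-\frac{\chi}{8\pi}\in\Big(\frac12,1\Big).
$$
For $\varepsilon>0$ put $K_\varepsilon(z)=-z/\big(2\pi\max(|z|,\varepsilon)^2\big)$. This kernel is Lipschitz and bounded by $1/\varepsilon$. Put $K_0=K$, and let (PS$_\varepsilon$) denote (PS) with $K_\varepsilon$ in place of $K$. The systems with $\varepsilon>0$ are needed only for Proposition 2.

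Let $g=g_r$ be the Gaussian $g_r(x)=e^{-|x|^2/(8r)}$, $r>0$. It satisfies
$$
\nabla g=-\frac{x}{4r}\,g,\qquad 2\Delta g=\partial_rg-\frac gr. \tag{3}
$$
Expanding both sides shows that
$$
2(x-y)\cdot\big(xg(x)-yg(y)\big)=|x-y|^2\big(g(x)+g(y)\big)+\big(|x|^2-|y|^2\big)\big(g(x)-g(y)\big).
$$
The last product is nonpositive, because $g$ is radially decreasing. Together with (3), this gives the first of the following inequalities, and the second is immediate from (3). For all $x,y\in\mathbb R^2$ and $\varepsilon\ge0$,
$$
K_\varepsilon(x-y)\cdot\big(\nabla g(x)-\nabla g(y)\big)\le\frac{g(x)+g(y)}{16\pi r},
\qquad
K_\varepsilon(x)\cdot\nabla g(x)\le\frac{2g(x)}{16\pi r}. \tag{4}
$$

**Lemma 3.** *Let $\varepsilon\ge0$ and $N\ge2$. Every solution of* (PS$_\varepsilon$) *satisfies, for all $\lambda,t>0$,*
$$
\frac1{N(N-1)}\sum_{i\ne j}\mathbb E\,e^{-\lambda|X^i_t-X^j_t|^2}\le(1+8\lambda t)^{-a}. \tag{5}
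$$

*Proof.* Let $F_r=\sum_{i\ne j}g_r(x^i-x^j)$, the sum being over ordered pairs. The generator of the system is
$$
L=\sum_i(\Delta_i+b^i\cdot\nabla_i),\qquad b^i=\frac\chi N\sum_kK_\varepsilon(x^i-x^k).
$$
By (3) and the oddness of $\nabla g$,
$$
LF_r=\partial_rF_r-\frac{F_r}r+2\sum_j\ \sum_{i:\,i\ne j}b^i\cdot\nabla g(x^i-x^j).
$$
Fix $j$ and put $y^i=x^i-x^j$. Separate the force exerted by particle $j$, and group the other forces in opposite pairs. With $i$ and $k$ ranging over the labels other than $j$, (4) gives
$$
\begin{aligned}
\sum_i b^i\cdot\nabla g(y^i)
&=\frac\chi N\Big[\sum_iK_\varepsilon(y^i)\cdot\nabla g(y^i)+\sum_{i<k}K_\varepsilon(y^i-y^k)\cdot\big(\nabla g(y^i)-\nabla g(y^k)\big)\Big]\\
&\le\frac\chi N\cdot\frac{2+(N-2)}{16\pi r}\sum_ig(y^i)
=\frac{1-a}{2r}\sum_ig(y^i).
\end{aligned}
$$
Summing over $j$, we obtain $LF_r\le\partial_rF_r-aF_r/r$, that is,
$$
(L-\partial_r)\big(r^{-a}F_r\big)\le0 .
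$$
By Itô's formula, the bounded process $(r+t-s)^{-a}F_{r+t-s}(X_s)$, $0\le s\le t$, is therefore a supermartingale. Comparing its expectations at $s=t$ and $s=0$ gives
$$
r^{-a}\,\mathbb EF_r(X_t)\le(r+t)^{-a}N(N-1).
$$
Take $r=1/(8\lambda)$. ∎

### Negative moments

For every $z\in\mathbb R^2$, including $z=0$, we have $\Gamma(p/2)|z|^{-p}=\int_0^\infty\lambda^{p/2-1}e^{-\lambda|z|^2}d\lambda$. Hence, for any random vector $D$ and $0<p<2a$,
$$
\mathbb Ee^{-\lambda|D|^2}\le(1+8\lambda t)^{-a}\ \text{ for all }\lambda>0
\quad\Longrightarrow\quad
\mathbb E|D|^{-p}\le c_p\,t^{-p/2}, \tag{6}
$$
where $c_p=\Gamma(p/2)^{-1}\int_0^\infty\lambda^{p/2-1}(1+8\lambda)^{-a}d\lambda<\infty$.

Fix $p\in(1,2a)$. This is where $\chi<4\pi$ is used. For $\eta>0$ and $0\le\varepsilon\le\eta$, we have
$$
|K_\varepsilon(z)-K_\eta(z)|\le|z|^{-1}\mathbf 1_{\{|z|\le\eta\}}\le\eta^{p-1}|z|^{-p}.
$$
Rewrite (PS$_\varepsilon$) as
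$$
X^i_t=X^i_0+\sqrt2\,B^i_t+\chi\int_0^t(K_\eta*\mu^N_s)(X^i_s)\,ds+R^i_t, \tag{7}
$$
where $R^i_t=\frac\chi N\sum_{k\ne i}\int_0^t(K_\varepsilon-K_\eta)(X^i_s-X^k_s)\,ds$. By (5), we can apply (6) to the difference of a uniformly chosen pair of distinct particles. Since $p<2$, the function $t^{-p/2}$ is integrable at $0$, and so
$$
\frac1N\sum_i\mathbb E\sup_{t\le T}|R^i_t|\le C_T\,\eta^{p-1}. \tag{8}
$$
The constant $C_T$ depends only on $T$, $\chi$ and $p$.

## 3. Proof of Theorem 1

In this section $\varepsilon=0$.

### (i) Tightness

Fix $T$ and let $\omega_\delta(x)=\sup\{|x_t-x_s|:s,t\le T,\ |t-s|\le\delta\}$. By (7) and (8) with $\eta=\sqrt\delta$,
$$
\frac1N\sum_i\mathbb E\,\omega_\delta(X^i)\le\sqrt2\,\mathbb E\,\omega_\delta(B^1)+\chi\sqrt\delta+2C_T\,\delta^{(p-1)/2}. \tag{9}
$$
The right side does not depend on $N$ and tends to $0$ with $\delta$. Moreover $\mathbb E\mu^N_0\to f_0$. By the modulus-of-continuity criterion [KS, Section 2.4], the mean measures $\mathbb E\mu^N$ are tight on $\mathcal C$.

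As usual (see [S]), this implies (i). Given $\kappa>0$, choose compact sets $A_m\subset\mathcal C$ with $\sup_N\mathbb E\mu^N(A_m^c)\le\kappa4^{-m}$. By Markov's inequality, with probability at least $1-\kappa$, $\mu^N$ belongs to the compact set $\{Q:Q(A_m^c)\le2^{-m}\text{ for all }m\ge1\}$.

### (ii) Identification of the limit

Let $\mu^N\to\mu$ in law along a subsequence. Then $\mu_0=f_0$ a.s. By Lemma 3,
$$
\mathbb E\iint e^{-\lambda|x-y|^2}\mu^N_t(dx)\mu^N_t(dy)\le\frac1N+(1+8\lambda t)^{-a}.
$$
The double integral is a bounded continuous function of $\mu^N$, so the bound passes to $\mu$ without the term $1/N$. By (6),
$$
\mathbb E\iint|x-y|^{-1}\mu_t(dx)\mu_t(dy)\le c_1t^{-1/2}.
$$
Thus $(\mu_t)$ satisfies (1) a.s.

For $Q\in\mathcal P(\mathcal C)$ and $x\in\mathcal C$, put
$$
W^\eta_t(Q,x)=\frac1{\sqrt2}\Big(x_t-x_0-\chi\int_0^t(K_\eta*Q_u)(x_u)\,du\Big).
$$
If $(Q_t)$ satisfies (1), this also makes sense for $\eta=0$, for $Q$-a.e. $x$. The process $W^0(Q,\cdot)$ is then continuous and adapted to the completed canonical filtration. It remains to show that, a.s., $W^0(\mu,\cdot)$ is a Brownian motion in this filtration under $\mu$.

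Fix times $0\le s_1,\dots,s_m\le s<t$ and vectors $\xi,\xi_1,\dots,\xi_m\in\mathbb R^2$. Let $h(x)=\exp(\mathrm i\sum_l\xi_l\cdot x_{s_l})$ and
$$
\Phi_\eta(Q)=\int h(x)\Big[e^{\mathrm i\xi\cdot(W^\eta_t-W^\eta_s)(Q,x)}-e^{-|\xi|^2(t-s)/2}\Big]Q(dx).
$$
For $\eta>0$, the integrand is bounded and jointly continuous in $(Q,x)$, because $K_\eta$ is bounded and Lipschitz. So $\Phi_\eta$ is bounded and continuous.

By (7), $W^\eta(\mu^N,X^j)=B^j+R^j/\sqrt2$. By (8), $\Phi_\eta(\mu^N)$ therefore differs in $L^1$ by at most $\sqrt2\,|\xi|\,C_t\eta^{p-1}$ from
$$
\frac1N\sum_jh(X^j)\Big[e^{\mathrm i\xi\cdot(B^j_t-B^j_s)}-e^{-|\xi|^2(t-s)/2}\Big].
$$
Given $\mathcal F_s$, these $N$ summands are independent and centred, with variance at most $1$. Hence
$$
\mathbb E|\Phi_\eta(\mu^N)|\le N^{-1/2}+\sqrt2\,|\xi|\,C_t\eta^{p-1}.
$$
Let $N\to\infty$ and then $\eta\to0$. Since $|K_\eta|\le|K|$ and $K_\eta\to K$ pointwise, (1) and dominated convergence give $\Phi_\eta(\mu)\to\Phi_0(\mu)$ a.s. We conclude that $\Phi_0(\mu)=0$ a.s.

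Almost surely, this holds simultaneously for all $m$ and all rational times and vectors, and then for all real ones by continuity. By uniqueness of characteristic functions, under $\mu$ the increment $W^0_t-W^0_s$ has law $\mathcal N(0,(t-s)I_2)$ and is independent of $(x_u)_{u\le s}$. So $W^0(\mu,\cdot)$ is a Brownian motion in the completed canonical filtration, and the canonical process solves (NL) under $\mu$.

### (iii) Time marginals

By (i) and Prokhorov's theorem, a subsequence of $(\mu^N)$ converges in law to some $\mu$. The map $Q\mapsto(Q_t)_{t\ge0}$ is continuous from $\mathcal P(\mathcal C)$ to $C([0,\infty),\mathcal P(\mathbb R^2))$, so the flows converge in law as well. By (ii), $\mu$ is a.s. the law of a solution $X$ of (NL). Applying Itô's formula to $\varphi(X_t)$ and taking expectations, which (1) permits, gives (2). ∎

## 4. Proof of Proposition 2

Fix $N$ and the initial law. For $\varepsilon>0$ the drift of (PS$_\varepsilon$) is Lipschitz, so there is a unique strong solution $X^\varepsilon$. It is exchangeable if the initial law is.

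Estimate (9) holds for every $\varepsilon$. For $\varepsilon\le\sqrt\delta$ it follows from (8), and for $\varepsilon>\sqrt\delta$ the drift is already bounded by $\chi/\sqrt\delta$. Hence $(X^\varepsilon,B)$ converges in law, along a sequence $\varepsilon\to0$, to some pair $(X,B)$.

Convergence in law preserves the initial law, exchangeability, the bound (5), and the independence of $B_t-B_s$ from the past of $(X,B)$ up to time $s$. So $B$ is a Brownian motion in the filtration generated by $(X,B)$. By (6), the integrals in (PS) converge absolutely a.s.

For fixed $\eta>0$, (8) also passes to the limit, in the form
$$
\mathbb E\Big[1\wedge\Big|X^i_t-X^i_0-\sqrt2\,B^i_t-\frac\chi N\sum_k\int_0^tK_\eta(X^i_s-X^k_s)\,ds\Big|\Big]\le NC_t\,\eta^{p-1},
$$
because the functional under the expectation is bounded and continuous. Letting $\eta\to0$ gives (PS) by dominated convergence. ∎

**Remark (sharpness).** Take $N=2$, $\varepsilon=0$ and $X^1_0=X^2_0$. The proof of Lemma 3 then uses only the second inequality of (4), which is an equality for $x\ne0$. By (6), $X^1_s\neq X^2_s$ a.s. for each $s>0$, so (5) is an equality.

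The range $\chi<4\pi$ is also the largest possible for a statement that includes every $N\ge2$. For $\chi\ge4\pi$, the two-particle system has no global solution in the above sense [FJ, Section 6].

## 5. A by-product: convergence of the whole sequence

Nothing above depends on this section. Fournier and Jourdain obtained only subsequential convergence because they could not place the limit points in a uniqueness class. Inequality (4) places them in the class of the following result.

**Theorem** (Bedrossian and Masmoudi [BM, Definition 1 and Theorem 2]). *Let $u_0$ be a finite nonnegative measure on $\mathbb R^2$ whose atoms all have mass less than $8\pi$. Locally in time, there is a unique weakly continuous flow $(u_t)$ of finite nonnegative measures starting from $u_0$ such that $\sup_t t^{1/4}\|u_t\|_{L^{4/3}}<\infty$ and*
$$
u_t=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\operatorname{div}\big(u_s\,(K*u_s)\big)\,ds. \tag{10}
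$$

**Corollary 4.** *For $0<\chi<4\pi$ and every $f_0\in\mathcal P(\mathbb R^2)$, all solutions of* (NL) *with initial law $f_0$ have the same law $Q$. In Theorem 1, the whole sequence $\mu^N$ converges to $Q$ in probability.*

*Proof.* Let $X$ solve (NL), with marginals $f_t$ and drift $v_t=\chi K*f_t$.

*The drift is bounded at positive times.* Fix $z\in\mathbb R^2$ and $r,t>0$. For $s\in[0,t]$, put $\rho=r+(t-s)/2$ and $m(s)=\rho^{-a}\,\mathbb Eg_\rho(X_s-z)$. Apply Itô's formula and symmetrise the interaction term, which (1) permits. By (3) and (4), for a.e. $s$,
$$
m'(s)\le\Big(\frac a{2\rho}-\frac1{2\rho}+\frac\chi{16\pi\rho}\Big)m(s)=0 .
$$
Hence $\mathbb Ee^{-\lambda|X_t-z|^2}\le(1+4\lambda t)^{-a}$. By (6), $\mathbb E|X_t-z|^{-1}\le c_1(t/2)^{-1/2}$ for every $z$. Thus $\sup_z|v_t(z)|\le At^{-1/2}$, with $A$ depending only on $\chi$.

*The marginals are unique.* By Girsanov's theorem, the law of $(X_s)_{t/2\le s\le t}$ has a density $Z$ with respect to the law of the driftless process started from $f_{t/2}$. Under the latter law,
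$$
\mathbb EZ^2\le\exp\Big(\frac12\int_{t/2}^tA^2s^{-1}\,ds\Big)=2^{A^2/2}.
$$
At time $t$, the driftless process has a density bounded by $1/(2\pi t)$. By Cauchy–Schwarz, $|\mathbb E\varphi(X_t)|\le Ct^{-1/2}\|\varphi\|_{L^2}$ for every test function $\varphi$. Therefore $\|f_t\|_{L^2}\le Ct^{-1/2}$, and
$$
\|f_t\|_{L^{4/3}}\le\|f_t\|_{L^1}^{1/2}\|f_t\|_{L^2}^{1/2}\le C^{1/2}t^{-1/4}.
$$
Itô's formula for $(e^{(t-s)\Delta}\varphi)(X_s)$ shows that $u=\chi f$ satisfies (10). Its mass is $\chi<8\pi$.

By the theorem above, any two solutions of (NL) with the same initial law have the same marginals for a short time. If the maximal interval of agreement were bounded, they would agree at its endpoint by continuity, and restarting there would extend it. So they agree at all times.

*The law is unique.* The drift $v$ is now determined, and it is bounded on $[\delta,\infty)\times\mathbb R^2$ for each $\delta>0$. By Girsanov's theorem, $f_\delta$ and $v$ determine the law of $(X_t)_{t\ge\delta}$. Since paths are continuous, letting $\delta\to0$ determines the law $Q$ of $X$.

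By Theorem 1, $(\mu^N)$ is tight and every limit point equals $Q$ a.s. Hence $\mu^N\to Q$ in probability. ∎
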